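\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\lx}{\langle x\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\bU}{\bar U}
\newcommand{\ul}{\mathrm{ul}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Hopf bifurcation of shock waves with physical viscosity:
a proof by Fourier series in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Texier and Zumbrun proved that shock profiles of a class of
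hyperbolic--parabolic systems, containing Lagrangian gas dynamics and
magnetohydrodynamics, bifurcate to exponentially localized time-periodic
waves when a simple pair of eigenvalues crosses the imaginary axis.
We give a short proof of their theorem, including uniqueness and the
overcompressive case. In place of the period map and pointwise Green
function bounds, we use Fourier series in time. The time average solves the
linearized profile ODE, and the other modes avoid the point where the
essential spectrum meets the imaginary axis. What is left is one $L^2$
resolvent bound at high frequency, which we prove directly.
\end{abstract}

\tableofcontents

\section{Introduction}

A traveling front that loses stability may begin to oscillate, as a
galloping detonation does. In the linearized equations this appears as a
conjugate pair of eigenvalues crossing the imaginary axis. For viscous shock
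waves, two obstacles stand between such a crossing and the existence of
time-periodic solutions. First, the essential spectrum touches the origin.
Second, physical viscosity is only partially parabolic, so the flow is not
smoothing.

For strictly parabolic systems, the first obstacle was overcome by Texier and
Zumbrun \cite{TZ1} using the period map, and by Sandstede and Scheel \cite{SS}
using spatial dynamics. Texier and Zumbrun then overcame both in \cite{TZ2}.
They sum the iterates of the linearized period map, a series that converges
only through cancellation, by means of the pointwise Green function theory of
Mascia and Zumbrun \cite{MaZ}. They also need nonlinear energy estimates for
the difference between the flow and its linearization. The method was later
applied to detonations \cite{TZ3} and to shocks in a channel \cite{PYZ}, and
we know of no other proof for partially parabolic systems.

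Here we prove the main theorem of \cite{TZ2} without solving an
initial-value problem. The tools taken from the literature are standard facts
about linear ODE, simple eigenvalues and Sobolev spaces.

\subsection{Equations and assumptions}

We study systems of conservation laws
\begin{equation}\label{sys}
U_t+F(\eps,U)_x=(B(\eps,U)U_x)_x,\qquad x\in\R,\quad U\in\R^n,
\end{equation}
near a family of standing shocks $\bU^\eps(x)$, with limits $U^\eps_\pm$ at
$\pm\infty$. These profiles solve
\begin{equation}\label{ode}
B(\eps,U)U'=F(\eps,U)-F(\eps,U_-^\eps).
\end{equation}
As in \cite{TZ2}, the family is understood to depend smoothly on $\eps$. We
use only that $\eps\mapsto\bU^\eps$ is $C^1$ into $L^\infty$. Write
$A_\pm=F_U(\eps,U_\pm^\eps)$ and $B_\pm=B(\eps,U_\pm^\eps)$. The hypotheses
are those of \cite{TZ2}.

\begin{itemize}
\item[(A1)] $U=(U_1,U_2)$ and $B=\operatorname{diag}(0,b)$, with $b$
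invertible. The first block of $F$ is linear:
$F_1=A_{11}(\eps)U_1+A_{12}(\eps)U_2$.
\item[(A2)] There is a smooth, block-diagonal, symmetric positive definite
$A^0(\eps,U)$ such that $A^0_{11}A_{11}$ is symmetric and $A^0_{22}b$ has
positive definite symmetric part.
\item[(H0)] $F$ and $B$ are of class $C^5$.
\item[(H1)] The eigenvalues of $A_{11}(\eps)$ are real, semisimple and
nonzero, with multiplicities constant in $\eps$.
\item[(H2)] The eigenvalues of $A_\pm$ are real, simple and nonzero.
\item[(H3)] $\Re\sigma(-i\xi A_\pm-\xi^2B_\pm)\le-\theta\xi^2/(1+\xi^2)$ for
some $\theta>0$ and all $\xi\in\R$.
\item[(H4)] For \eqref{ode}, the unstable manifold of $U^\eps_-$ and the
stable manifold of $U^\eps_+$ meet transversally along $\bU^\eps$, in a
manifold of dimension $\ell\ge1$.
\end{itemize}
The shock is of Lax type if $\ell=1$ and overcompressive if $\ell>1$.
Examples from gas dynamics and magnetohydrodynamics are given in
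\cite[Section 5]{TZ2}.

\subsection{Spectral criteria}

The linearization of \eqref{sys} about a profile $\bU$ is $u_t=Lu$, where
\begin{equation}\label{LM}
L=\partial_xM,\qquad Mu=B(\eps,\bU)u'-Au,\qquad
Au=F_U(\eps,\bU)u-(B_U(\eps,\bU)u)\bU'.
\end{equation}
The first row of blocks of $A(x)$ is the constant $(A_{11},A_{12})$.
Let $D_\eps(\lambda)$ be the Evans function of $L$ for $\bU=\bU^\eps$. We need
only its basic property \cite{AGJ,S}: near $\{\Re\lambda\ge0\}\setminus\{0\}$,
its zeros are the $L^2$ eigenvalues of $L$, with order equal to algebraic
multiplicity. The bifurcation condition is the following.

\begin{itemize}
\item[(D)] Near $\{\Re\lambda\ge0\}$, the zeros of $D_\eps$ are a zero of
order $\ell$ at the origin and a simple pair $\gamma(\eps)\pm i\tau(\eps)$,
with $\gamma(0)=0$, $\gamma'(0)>0$ and $\tau_0:=\tau(0)>0$.
\end{itemize}

\subsection{Results}

Let $\lx=(1+x^2)^{1/2}$, $\|u\|_{X_1}=\|e^{\eta\lx}u\|_{H^2(\R)}$ and
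$\T=\R/2\pi\mathbb Z$. By (H4), the profiles near $\bU^\eps$ form, modulo
translation, a family $\bU^{\eps,\alpha}$, with $\alpha\in\R^{\ell-1}$ and
$\bU^{\eps,0}=\bU^\eps$; see Lemma \ref{profiles}. For Lax shocks the
parameter $\alpha$ is absent.

\begin{theo}[\cite{TZ2}]\label{main}
Assume {\rm(A1)--(A2), (H0)--(H4)} and {\rm(D)}, and let $\eta>0$ be small.

{\rm(i)} For small $r\ge0$ and $\alpha$, there are $C^1$ functions
$\eps(r,\alpha)$, $T(r,\alpha)$ and $u^{r,\alpha}\in C(\T;X_1)$, with
$\eps(0,0)=0$ and $T(0,0)=2\pi/\tau_0$, such that
$$
{\bf U}^{r,\alpha}(x,t)=\bU^{\eps,\alpha}(x)+u^{r,\alpha}(x,2\pi t/T),
\qquad \eps=\eps(r,\alpha),\quad T=T(r,\alpha),
$$
is a $T$-periodic solution of \eqref{sys}. For some $C>0$ and all $t$,
\begin{equation}\label{size}
C^{-1}r\le\|{\bf U}^{r,\alpha}(\cdot,t)-\bU^{\eps,\alpha}\|_{X_1}\le Cr.
\end{equation}

{\rm(ii)} For each $T_1>0$ there is $\delta>0$ with the following property.
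Let $U$ solve \eqref{sys} in the sense of distributions, with period
$T\le T_1$ in $t$, and let
\begin{equation}\label{near}
|\eps|+\sup_t\|U(\cdot,t)-\bU^\eps\|_{H^2}\le\delta .
\end{equation}
Then, up to translation in $x$ and $t$, $U$ is either a steady profile
$\bU^{\eps,\alpha}$ or a solution ${\bf U}^{r,\alpha}$ with
$\eps=\eps(r,\alpha)$.

{\rm(iii)} Let $U_+^\eps\ne U_-^\eps$. If $U$ is periodic in $t$ and satisfies
\eqref{near}, and $U(x-\sigma t,t)$ solves \eqref{sys}, then $\sigma=0$.
\end{theo}

The branch ${\bf U}^r$ of \cite{TZ2} is ${\bf U}^{r,0}$. Part (ii) is slightly
stronger than its counterpart there, since \eqref{near} has no weight and $T$
has no lower bound.

\begin{rem}
For solutions with $u=U-\bU^\eps\in C_tH^2$ and $u_2\in L^2_tH^3$, smallness
at one time implies \eqref{near}. This is the classical finite-time energy
estimate \cite{Kaw}: pairing the equation for $\partial_x^lu$ with
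$A^0\partial_x^lu$, $l\le2$, gives $\mathcal E'\le C\mathcal E$ for an energy
$\mathcal E\sim\|u\|_{H^2}^2$, as long as $\mathcal E$ is small.
\end{rem}

\subsection{Analysis}

After time is rescaled, a perturbation of frequency $\omega$ solves
$\omega u_t=(Mu+(0,g))_x$ on $\T\times\R$, with $g$ quadratic in
$(u,\partial_xu_2)$. The proof rests on three observations.

\emph{The origin is seen only by the time average.} The averaged equation can
be integrated once in $x$. It then involves $M$, which is onto by (H4). The
other Fourier modes involve the resolvent at the points $ij\omega$, $j\ne0$,
which are off the essential spectrum.

\emph{The viscous flux decouples at high frequency.} In the antiderivative of
$u$, one energy estimate shows that the coupling of the hyperbolic component
to the flux is small. That component then solves a damped transport equation.
This bounds $(u,\partial_xu_2)$ by $g$, which is exactly what a contraction
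argument requires.

\emph{Uniqueness needs only $L^2$.} By \eqref{near}, $(u,\partial_xu_2)$ is
small in $L^\infty$, so the nonlinearity has a small Lipschitz constant in
$L^2$. No further regularity of the given solution is required.

Several ingredients are borrowed. Lyapunov--Schmidt reduction in spaces of
periodic functions is classical \cite{CR}, and such spaces were used for
strictly parabolic shocks in \cite{SS}. Galdi \cite{Ga} separated the average
from the oscillation to deal with essential spectrum at the origin in exterior
flows. Antiderivatives of shock perturbations go back to \cite{MN,Go}, and the
smoothing of the viscous flux is familiar from the work of Hoff \cite{Ho}. The
damping matrix of Lemma \ref{damp}, and its block-diagonalization, appear in
\cite{MaZ}; see also \cite{Ro}. Kmit and Recke \cite{KR} dealt with the loss
of a derivative upon varying $\omega$ in hyperbolic Hopf problems, which we
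meet in Proposition \ref{LS}.

\subsection{Discussion and open problems}

From (H2) the proof uses only $\det A_\pm\ne0$. From (D) it uses only the
crossing pair and the absence of other zeros on $i\R\setminus\{0\}$. In
particular, the order of the zero at the origin plays no role.

Pogan, Yao and Zumbrun \cite{PYZ} asked for a treatment of partially parabolic
systems by spatial dynamics on time-periodic functions, in the hope of
dispensing with Lagrangian coordinates. Our proof takes place in that space,
but it does use the linearity of $F_1$. It does not address Eulerian
coordinates, or the variant of (A1)--(A2) sketched in a remark of \cite{TZ2}.
We also leave aside the stability of the bifurcating waves.

\medskip
{\bf Plan of the paper.} Section \ref{linear} solves the linear time-periodic
problem. Section \ref{nonlinear} bounds the nonlinearity, and Section
\ref{bifurcation} proves Theorem \ref{main}.

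\section{Linearized estimates}\label{linear}

Let $\|\cdot\|$ be the unweighted $L^2$ norm, $H^m_\eta=e^{-\eta\lx}H^m$, and
$C^m_b$ the space of functions of $x$ with bounded continuous derivatives up
to order $m$. Put
$$
Ju=(u,\partial_xu_2),\qquad V^m_\eta=H^m_\eta(\R)\times H^{m+1}_\eta(\R),
\qquad \cH^m=H^m_\eta(\T\times\R).
$$
Thus $u=(u_1,u_2)\in V^m_\eta$ means $Ju\in H^m_\eta$. The norm of $\cH^m$ is
$\|\cdot\|_m$, and $f^{(j)}(x)$ is the $j$th Fourier coefficient of $f$ in
$t$. We use two standard facts.

\begin{itemize}
\item[(F1)] (\cite{Pa,BG}; see \cite{S}.) Let a continuous matrix
$\mathbb A(x)$ have limits $\mathbb A_\pm$ with no imaginary eigenvalues. Let
$S_\pm$ be the spaces of solutions of $y'=\mathbb Ay$ decaying at $\pm\infty$.
The decay is exponential, and $\dim S_\pm$ is the number of eigenvalues of
$\mathbb A_\pm$ with $\pm\Re\mu<0$. The operator
$\partial_x-\mathbb A:H^1\to L^2$ is Fredholm, with kernel $S_+\cap S_-$. The
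codimension of its range is that of $S_++S_-$ in the space of all solutions.

\item[(F2)] On $\R$ or $\T\times\R$, let $H^m_\ul$ have the norm
$\sup_y\|f\|_{H^m(\{|x-y|<1\})}$, and let $m\ge2$. This space contains $C^m_b$
and $H^m_\eta$, and multiplication $H^m_\ul\times H^m_\eta\to H^m_\eta$ is
bounded. Composition with a $C^m$ function is continuous on $H^m_\ul$, and
composition with a $C^{m+1}$ function is $C^1$. (Apply the chain rule and the
Sobolev product estimates on each cell $|x-y|<1$.)
\end{itemize}

\subsection{Profiles and the steady problem}

The first row of \eqref{ode} gives $U_1$ as an affine function of $U_2$, and
leaves a $C^5$ ODE for $U_2$. Differentiating this ODE shows that a family of
profiles which is $C^1$ into $L^\infty$ is $C^1$ into $C^5_b$. Eliminating
$u_1$ from $Mu=0$ gives the linearization of the same ODE. An eigenvalue
$i\xi$, $\xi\in\R$, of one of its limiting matrices would force
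$\det(A_\pm-i\xi B_\pm)=0$. This contradicts (H2) if $\xi=0$ and (H3)
otherwise. So the rest points are hyperbolic, and $(\bU^\eps)'$ and its
derivatives decay exponentially, uniformly for small $\eps$.

Let $M_0$ be the operator $M$ at $\bU^0$. By (H4) and (F1),
$M_0:V^0_0\to L^2$ is onto and has an $\ell$-dimensional kernel. Choose a
basis $k_1=(\bU^0)',k_2,\dots,k_\ell$ of this kernel, and set
$\Lambda u=(\int u\cdot k_l\,dx)_{l=1}^\ell$.

\begin{lem}\label{profiles}
For small $\eta\ge0$ and $q=(\eps,\alpha)\in\R\times\R^{\ell-1}$, there are
profiles $\bU^q$ with $\bU^{\eps,0}=\bU^\eps$ and
$\Lambda(\bU^q-\bU^\eps)=(0,\alpha)$. The map $q\mapsto\bU^q$ is $C^1$ into
$C^5_b$, and $q\mapsto\bU^q-\bU^\eps$ is $C^1$ into $X_1$. If $M_q$ is the
operator \eqref{LM} at $\bU^q$, then
$(M_q,\Lambda):V^m_\eta\to H^m_\eta\times\R^\ell$ is invertible for
$0\le m\le4$.
\end{lem}

\begin{proof}
The pair $(M_0,\Lambda)$ is invertible for $m=\eta=0$. Conjugation by
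$e^{\eta\lx}$ is a small perturbation, so this persists for small $\eta$.
Differentiating the ODE gives the cases $m\le4$. Now consider the equations
``$\bU^\eps+y$ solves \eqref{ode} and $\Lambda y=(0,\alpha)$'' for
$y\in V^2_\eta$. They are $C^1$ by (F2), hold for $y=0$ when $\alpha=0$, and
have linearization $(M_0,\Lambda)$. The implicit function theorem gives
$\bU^q=\bU^\eps+y(q)$. Invertibility of $(M_q,\Lambda)$ follows by continuity.
\end{proof}

From now on $q$ is small, and $A$, $B$ are the coefficients of $M_q$. By (H0),
\begin{equation}\label{coef}
q\mapsto(A,B)\quad\text{is continuous into $C^4_b$ and $C^1$ into $C^3_b$.}
\end{equation}
For the oscillating modes we use the integrated operator
$\cL_q=M_q\partial_x$, with domain $V^1_0=H^1\times H^2$ in $L^2$. The
equation $(\lambda-\cL_q)\Phi=h$ reads
\begin{align}
\lambda\Phi_1+A_{11}\Phi_1'+A_{12}\Phi_2'&=h_1,\label{row1}\\
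\lambda\Phi_2+A_{21}\Phi_1'+A_{22}\Phi_2'-b\Phi_2''&=h_2.\label{row2}
\end{align}

\begin{lem}\label{spectrum}
For $\Re\lambda\ge0$, $\lambda\ne0$, the operator $\lambda-\cL_q$ is Fredholm
of index zero. The spectrum of $\cL_0$ on $i\R\setminus\{0\}$ consists of the
isolated, algebraically simple eigenvalues $\pm i\tau_0$.
\end{lem}

\begin{proof}
Since $A_{11}$ and $b$ are invertible, \eqref{row1}--\eqref{row2} is a
first-order system for $(\Phi,\Phi_2')$. The eigenvalues of its limiting
matrices are the roots $\mu$ of $\det(\lambda+\mu A_\pm-\mu^2B_\pm)=0$. By
(H3), none is imaginary. As $\lambda\to+\infty$ they behave like $-\lambda/a$,
$a\in\sigma(A_{11})$, and $\pm(\lambda/\beta)^{1/2}$, where $\beta$ is an
eigenvalue of the limit of $b$, so that $\Re\beta>0$ by (A2). Hence the number
of roots with $\Re\mu<0$ is the same at both ends, and (F1) gives index zero.

For $\lambda\ne0$, the maps $\partial_x$ and $M$ carry the generalized
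eigenspaces of $M\partial_x$ and $\partial_xM$ into each other, and their
compositions are invertible on these spaces. So $\cL$ and $L$ have the same
nonzero eigenvalues, with the same multiplicities. Now apply (D).
\end{proof}

\subsection{High-frequency bounds}

\begin{lem}\label{damp}
Let $E=A_{12}b^{-1}A_{21}$. For large $\lambda\in i\R$ and $v\in H^1$,
$$
\|v\|\le C\|\lambda v+A_{11}v'+Ev\|,
$$
uniformly in $\lambda$ and $q$.
\end{lem}

\begin{proof}
Let $a_j$ and $P_j$ be the distinct eigenvalues and the eigenprojections of
$A_{11}$. They are continuous in $\eps$ by (H1). Let $E_j(x)$ be the
restriction of $P_jE(x)$ to the range of $P_j$. We claim that
\begin{equation}\label{pos}
\Re\sigma(E_j(\pm\infty))\ge\theta .
\end{equation}
Consider the matrix $\nu-i\xi a_j+i\xi A_\pm+\xi^2B_\pm$, for bounded
$\nu\in\C$ and $\xi\to\infty$. Its lower right block is invertible, with Schur
complement
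$$
\nu+i\xi(A_{11}-a_j)+E(\pm\infty)+O(\xi^{-1}).
$$
Multiply this on the left by $P_j+\sum_{l\ne j}(i\xi(a_l-a_j))^{-1}P_l$. The
determinant of the product tends to $\det(\nu+E_j(\pm\infty))$, locally
uniformly in $\nu$. By (H3) its zeros satisfy
$\Re\nu\le-\theta\xi^2/(1+\xi^2)$, so Hurwitz's theorem gives \eqref{pos}.

Put $G=A_{11}^{-1}E$ and $G^d=\sum_jP_jGP_j$. By \eqref{pos}, on the range of
each $P_j$, all solutions of $y'+G^dy=0$ decay at one end and no nonzero
solution decays at the other. By (F1), $\partial_x+G^d:H^1\to L^2$ is
invertible. By continuity its inverse is bounded uniformly in $q$.

It remains to remove the off-diagonal part of $G$. The matrix
$$
K=\sum_{l\ne j}(a_j^{-1}-a_l^{-1})^{-1}P_lGP_j
$$
is bounded in $C^1_b$ and satisfies $KA_{11}^{-1}-A_{11}^{-1}K=G-G^d$. The
matrices $e^{\pm\lambda xA_{11}^{-1}}=\sum_je^{\pm\lambda x/a_j}P_j$ are
uniformly bounded and commute with $G^d$. Therefore the substitution
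$v=(I+\lambda^{-1}K)e^{-\lambda xA_{11}^{-1}}y$ turns
$\lambda v+A_{11}v'+Ev=f$ into
$$
y'+G^dy=O(|f|)+O(|\lambda|^{-1}|y|).
$$
For large $\lambda$ this gives $\|y\|\le C\|f\|$.
\end{proof}

\begin{prop}\label{HF}
For large $\lambda\in i\R$, solutions $\Phi\in H^1\times H^2$ of
\eqref{row1}--\eqref{row2} satisfy, uniformly in $\lambda$ and $q$,
\begin{equation}\label{basic}
\|\Phi\|_{H^1\times H^2}\le C\|h\|_{H^1\times L^2}.
\end{equation}
\end{prop}

\begin{proof}
Pair \eqref{row2} with $A^0_{22}\Phi_2$, and integrate by parts in the terms
containing $\Phi_1'$ and $\Phi_2''$. By (A2), the real and imaginary parts
give
$$
|\lambda|\|\Phi_2\|^2+\|\Phi_2'\|^2\le
C(\|h_2\|+\|\Phi_2'\|)\|\Phi_2\|+C\|\Phi_1\|\|\Phi_2\|_{H^1}.
$$
By Young's inequality, for large $\lambda$,
$$
|\lambda|\|\Phi_2\|+|\lambda|^{1/2}\|\Phi_2'\|
\le C(\|h_2\|+|\lambda|^{1/2}\|\Phi_1\|).
$$
From \eqref{row1} we have $|\lambda|\|\Phi_1\|\le C(\|h_1\|+\|\Phi'\|)$. Hence,
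with $v=\Phi_1'$,
\begin{equation}\label{flux}
|\lambda|\|\Phi_2\|+\|\Phi_2'\|\le C(\|h\|+|\lambda|^{-1/2}\|v\|).
\end{equation}
By \eqref{row1}, $v\in H^1$ when $h_1\in H^1$. Differentiate \eqref{row1} and
eliminate $\Phi_2''$ using \eqref{row2}:
$$
\lambda v+A_{11}v'+Ev=h_1'-A_{12}b^{-1}(\lambda\Phi_2+A_{22}\Phi_2'-h_2).
$$
Lemma \ref{damp} and \eqref{flux} give
$\|v\|\le C(\|h_1'\|+\|h\|+|\lambda|^{-1/2}\|v\|)$, and the last term is
absorbed. Then \eqref{flux} bounds $\lambda\Phi_2$ and $\Phi_2'$, equation
\eqref{row2} bounds $\Phi_2''$, and \eqref{row1} bounds $\Phi_1$.
\end{proof}

\subsection{Resolvent bounds}

To count $\lambda$ as one derivative, set
$$
|f|_m=\sum_{l=0}^m(1+|\lambda|)^{m-l}\|e^{\eta\lx}\partial_x^lf\|.
$$

\begin{prop}\label{res}
Let $\Sigma\not\ni0$ be a closed subset of the resolvent set of $\cL_0$,
contained in $i\R$ outside a bounded set. Let $q$ and $\eta\ge0$ be small,
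depending on $\Sigma$. For $\lambda\in\Sigma$ and $0\le m\le4$, the operator
$\lambda-\cL_q:V^{m+1}_\eta\to H^m_\eta$ is invertible, and
$\Phi=(\lambda-\cL_q)^{-1}h$ satisfies
\begin{equation}\label{resbd}
|\lambda||\Phi|_m+|J\Phi'|_m\le C(|h|_m+|h_1'|_m),
\end{equation}
with $C$ independent of $\lambda$ and $q$.
\end{prop}

\begin{proof}
First let $m=\eta=0$. Invertibility and \eqref{basic} hold for large $\lambda$
by Lemma \ref{spectrum} and Proposition \ref{HF}. They hold on the rest of
$\Sigma$ by compactness and continuity in $q$.

The difference $e^{\eta\lx}\cL_qe^{-\eta\lx}-\cL_q$ is independent of
$\lambda$, and maps $H^1\times H^2$ to $H^1\times L^2$ with norm $O(\eta)$. A
Neumann series therefore extends invertibility and \eqref{basic} to the
weighted spaces.

For $1\le m\le4$, differentiate \eqref{row1}--\eqref{row2} and solve for
$\Phi_1''$ and $\Phi_2'''$. By \eqref{coef} and induction, $h\in H^m_\eta$
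implies $\Phi\in V^{m+1}_\eta$, and
$$
|J\Phi'|_m\le C\big((1+|\lambda|)|J\Phi'|_{m-1}+|h|_m\big).
$$
This gives the bound on $J\Phi'$ by induction. The bound on
$\lambda\Phi=M_q\Phi'+h$ follows.
\end{proof}

Fix $\rho_0\le\tau_0/4$ so that $i\tau_0$ is the only spectrum of $\cL_0$ on
or inside the circle $\Gamma=\{|\lambda-i\tau_0|=2\rho_0\}$. Fix $\eta>0$ so
that Lemma \ref{profiles} holds and Proposition \ref{res} applies to
$\Sigma=\Gamma\cup i[3\tau_0/2,\infty)$. By \eqref{coef}, the resolvent at a
given $\lambda\in\Sigma$, as an operator $H^m_\eta\to V^{m+1}_\eta$, is
continuous in $q$ for $m\le4$ and $C^1$ for $m\le3$.

The Riesz projection
$\Pi_q=\frac1{2\pi i}\oint_\Gamma(\lambda-\cL_q)^{-1}d\lambda$ inherits this
regularity and has rank one \cite{Kat}. Choose $h_*\in C_c^\infty$ with
$\Pi_0h_*\ne0$, and define $\chi_q$, $\pi_q$ and $\lambda(q)$ by
$$
\chi_q=\Pi_qh_*,\qquad \Pi_qh=\pi_q(h)\chi_q,\qquad
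\cL_q\chi_q=\lambda(q)\chi_q .
$$
Then $\lambda(q)$ and $\pi_q\in(L^2)^*$ are $C^1$ in $q$, and
$\lambda(\eps,0)=\gamma(\eps)+i\tau(\eps)$. The critical mode
$$
\zeta_q=2\Re(e^{it}J\chi_q')
$$
is continuous into $\cH^4$ and $C^1$ into $\cH^3$.

\subsection{The time-periodic problem}

For $\omega>0$ and real $u$, $g$ with $Ju,g\in L^2(\T\times\R)$, consider
\begin{equation}\label{per}
\omega u_t=(M_qu+(0,g))_x,\qquad \Lambda u^{(0)}=0 .
\end{equation}
This is equivalent to the equations
\begin{equation}\label{modes}
\begin{aligned}
&-M_qu^{(0)}=(0,g^{(0)}),\qquad \Lambda u^{(0)}=0,\\
&u^{(j)}=\partial_x\Phi^{(j)},\qquad
(ij\omega-\cL_q)\Phi^{(j)}=(0,g^{(j)}),\qquad j\ne0,
\end{aligned}
\end{equation}
with $\Phi^{(j)}\in V^1_0$. Indeed, for $j=0$ the flux
$M_qu^{(0)}+(0,g^{(0)})$ is constant and lies in $L^2$, so it vanishes. For
$j\ne0$, take
\begin{equation}\label{Phi}
\Phi^{(j)}=(ij\omega)^{-1}\big(M_qu^{(j)}+(0,g^{(j)})\big).
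\end{equation}
The converse follows by differentiation.

\begin{prop}\label{inverse}
For $|\omega-\tau_0|<\rho_0$ there are operators $\cR=\cR(\omega,q)$, with
values of the form $Ju$, uniformly bounded on $L^2(\T\times\R)$, $\cH^3$ and
$\cH^4$, with the following properties.

{\rm(i)} $u$ solves \eqref{per} if and only if, for some $c\in\C$,
\begin{equation}\label{split}
Ju=2\Re(ce^{it}J\chi_q')+\cR g,\qquad
(i\omega-\lambda(q))c=\pi_q(0,g^{(1)}).
\end{equation}
In that case $|c|\le C(\|Ju\|+\|g\|)$.

{\rm(ii)} For $g\in\cH^m$, $m=3,4$, the map $(\omega,q)\mapsto\cR g$ is
continuous into $\cH^m$. For $g\in\cH^4$ it is $C^1$ into $\cH^3$, with
derivatives bounded by $C\|g\|_4$.
\end{prop}

\begin{proof}
Set $(\cR g)^{(j)}=R_jg^{(j)}$, where $R_{-j}$ is the complex conjugate of
$R_j$ and
\begin{align*}
R_0g&=-J(M_q,\Lambda)^{-1}((0,g),0),\\
R_1g&=J\partial_x\,\frac1{2\pi i}\oint_\Gamma
(\lambda-\cL_q)^{-1}(0,g)\,\frac{d\lambda}{\lambda-i\omega},\\
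R_jg&=J\partial_x(ij\omega-\cL_q)^{-1}(0,g),\qquad j\ge2.
\end{align*}
By the residue theorem, the normalized integral in $R_1$ is the inverse of
$i\omega-\cL_q$ on $\ker\Pi_q$, applied to $(I-\Pi_q)(0,g)$. So
\eqref{modes} is equivalent to \eqref{split}, with $c=\pi_q(\Phi^{(1)})$. The
bound on $c$ follows from \eqref{Phi}.

For the $j$th mode take $|\cdot|_m$ at $\lambda=ij\omega$, so that
$\|g\|_m^2\sim\sum_j|g^{(j)}|_m^2$. Lemma \ref{profiles} and Proposition
\ref{res} give $|R_jg|_m\le C|g|_m$ uniformly in $j$, and the same holds
without the weight. This proves boundedness.

Each $R_j$ is norm continuous in $(\omega,q)$ on $H^4_\eta$, and $C^1$ on
$H^3_\eta$. Let a dot denote a derivative in $\omega$ or $q$. For $j\ge2$,
$\lambda=ij\omega$ and $\Phi=(\lambda-\cL_q)^{-1}(0,g)$, we have
$$
(\lambda-\cL_q)\dot\Phi=h:=-\dot\lambda\Phi-\dot A\Phi'+\dot B\Phi'',
\qquad |\dot\lambda|\le C|\lambda|.
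$$
The first row of $\dot A$ is constant and that of $\dot B$ is zero. Hence, by
\eqref{coef} and \eqref{resbd},
$$
|h|_3+|h_1'|_3\le C(|\lambda||\Phi|_3+|J\Phi'|_4)\le C|g|_4 .
$$
Using \eqref{resbd} again gives $|\dot R_jg|_3\le C|g|_4$, uniformly in $j$.
The Fourier series of $\cR g$ and its termwise derivatives therefore converge
in the stated spaces, uniformly in $(\omega,q)$. This proves (ii).
\end{proof}

\section{Nonlinear estimates}\label{nonlinear}

Regard the flux $\cF=b(\eps,U)\partial_xU_2-F_2(\eps,U)$ as a $C^5$ function
of $\eps$ and $Z=JU$, and let $d\cF$ be its derivative in $Z$. With
$\bar Z^q=J\bU^q$, set
\begin{align*}
Q_q(Z)&=\cF(\eps,\bar Z^q+Z)-\cF(\eps,\bar Z^q)-d\cF(\eps,\bar Z^q)Z,\\
\Theta(q,Z)&=d\cF(\eps,\bar Z^q+Z)-d\cF(\eps,\bar Z^q).
\end{align*}
By (A1), the function $\bU^q(x)+u(x,\omega t)$ solves \eqref{sys} exactly when
\begin{equation}\label{nonlin}
\omega u_t=(M_qu+(0,Q_q(Ju)))_x .
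\end{equation}
By Taylor's formula, if $Z$ and $\tilde Z$ are small in $L^\infty$, then
\begin{equation}\label{Lip}
\|Q_q(Z)-Q_q(\tilde Z)\|\le
C(\|Z\|_{L^\infty}+\|\tilde Z\|_{L^\infty})\|Z-\tilde Z\|.
\end{equation}
To divide out the amplitude, define
$$
\cN(r,q,Y)=\int_0^1\Theta(q,\kappa rY)Y\,d\kappa .
$$
Then $r\cN(r,q,Y)=Q_q(rY)$, and $\cN$ vanishes when $r=0$ or $Y=0$.

\begin{lem}\label{N}
On a given ball of $Y$, and for $(r,q)$ small, $\cN$ is continuous as a map in
$\cH^4$ and $C^1$ as a map in $\cH^3$, jointly in $(r,q,Y)$. In either space
its Lipschitz constant in $Y$ tends to zero as $(r,q)\to0$.
\end{lem}

\begin{proof}
We have $d\cF\in C^4$, and $q\mapsto\bar Z^q$ is $C^1$ into $C^4_b$. By (F2),
$\Theta$ is continuous as a map in $H^4_\ul$ and $C^1$ as a map in $H^3_\ul$.
Multiplying by $Y$ and integrating gives the first assertion. The second
follows from $\Theta(0,0)=0$ and the identity
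\[
\cN(r,q,Y)-\cN(r,q,\tilde Y)=
\int_0^1\Theta\big(q,r\tilde Y+\kappa r(Y-\tilde Y)\big)\,d\kappa\,(Y-\tilde Y).
\qedhere
\]
\end{proof}

\section{Bifurcation analysis}\label{bifurcation}

\subsection{Lyapunov--Schmidt reduction}

Put $Ju=rY$, $g=Q_q(Ju)$ and $c=r$ in \eqref{split}. Dividing by $r$ gives
\begin{align}
Y&=\zeta_q+\cR(\omega,q)\,\cN(r,q,Y),\label{range}\\
i\omega-\lambda(q)&=\pi_q\big(0,\cN(r,q,Y)^{(1)}\big).\label{bif}
\end{align}

\begin{prop}\label{LS}
For $s=(r,\omega,q)$ near $(0,\tau_0,0)$, equation \eqref{range} has a
solution $Y(s)$ that is continuous into $\cH^4$ and $C^1$ into $\cH^3$, with
$Y=\zeta_q$ when $r=0$.
\end{prop}

\begin{proof}
By Proposition \ref{inverse} and Lemma \ref{N}, the right side of
\eqref{range} is a uniform contraction of the ball
$\|Y\|_4\le2\|\zeta_0\|_4$, and it is continuous in $s$ for each $Y$. So the
fixed point $Y(s)$ and the function $g(s)=\cN(r,q,Y(s))$ are continuous into
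$\cH^4$.

Change one coordinate of $s$ by $\Delta s$, and let $\tilde\cR$ be the new
value of $\cR$. The increments satisfy
$\Delta Y=\Delta\zeta+(\Delta\cR)g+\tilde\cR\Delta g$. Since $g\in\cH^4$,
Proposition \ref{inverse}(ii) and Lemma \ref{N} give, in $\cH^3$,
$$
(I-\tilde\cR\cN_Y)\Delta Y=(\zeta_s+\cR_sg+\cR\cN_s)\Delta s
+o(|\Delta s|+\|\Delta Y\|_3).
$$
Here subscripts denote partial derivatives at $(s,Y(s))$. We may assume that
$\tilde\cR\cN_Y$ has norm at most $1/2$ on $\cH^3$, and then
$\|\Delta Y\|_3=O(|\Delta s|)$. The Neumann series of a strongly continuous
family of operators of norm at most $1/2$ is strongly continuous. Hence
$$
Y_s=(I-\cR\cN_Y)^{-1}(\zeta_s+\cR_sg+\cR\cN_s)
$$
exists in $\cH^3$ and is continuous in $s$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of {\rm(i)}]
With $Y=Y(s)$, \eqref{bif} is one complex $C^1$ equation for
$(r,\omega,\eps,\alpha)$. At $r=0$ it reads $i\omega-\lambda(\eps,\alpha)=0$.
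At $(0,\tau_0,0,0)$, its derivatives in $\omega$ and $\eps$ are $i$ and
$-\gamma'(0)-i\tau'(0)$, which are independent over $\R$. By the implicit
function theorem there is $\rho\in(0,\rho_0)$ such that the solutions with
$|r|,|\alpha|,|\eps|,|\omega-\tau_0|<\rho$ lie on a $C^1$ graph
$(\omega,\eps)=(\omega,\eps)(r,\alpha)$ through that point.

On this graph, define $T=2\pi/\omega$ and $u^{r,\alpha}$ by
$Ju^{r,\alpha}=rY$. By Proposition \ref{inverse}(i), $u^{r,\alpha}$ solves
\eqref{nonlin}. It is $C^1$ in $(r,\alpha)$ with values in
$\cH^3\subset C(\T;X_1)$. As $(r,\alpha)\to0$ with $r>0$,
$$
r^{-1}u^{r,\alpha}\to2\Re(e^{it}\chi_0')\quad\text{in }C(\T;X_1).
$$
The limit is nonzero for every $t$, because $\cL_0$ is real and $\lambda(0)$
is not, so that the real and imaginary parts of $\chi_0$ are independent. This
gives \eqref{size}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Decrease $\rho$ so that $\rho\le\pi/T_1$. The constants below may depend on
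$T_1$ and $\rho$, but not on $\delta$. Put $\omega=2\pi/T\ge2\rho$, and
rescale time so that $U$ is defined on $\T\times\R$.

\emph{Step 1: choice of the profile.} The function
$$
x_0\mapsto\int\big(U^{(0)}(x+x_0)-\bU^\eps(x)\big)\cdot k_1(x)\,dx
$$
is $O(\delta)$ at $x_0=0$, and has derivative $\|k_1\|^2+O(\delta+|x_0|)$. So
it vanishes at some $x_0=O(\delta)$. After translating $U$ by $x_0$, we have
\eqref{near} with $C\delta$ in place of $\delta$, and
$\Lambda(U^{(0)}-\bU^\eps)=(0,\alpha)$ with $\alpha=O(\delta)$. Let
$q=(\eps,\alpha)$ and $u=U-\bU^q$. By Lemma \ref{profiles} and Sobolev's
inequality, $u$ solves \eqref{per} with $g=Q_q(Ju)$, and
$$
\|Ju\|+\|Ju\|_{L^\infty}\le C\delta .
$$

\emph{Step 2: choice of the period.} Apply Proposition \ref{res} with $\eta=0$
to the set $\{i\xi:\xi\ge2\rho,\ |\xi-\tau_0|\ge\rho\}$. Together with
\eqref{modes} and Lemma \ref{profiles}, it shows that any solution of
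\eqref{per} satisfies
\begin{equation}\label{nonres}
\|Ju^{(j)}\|\le C\|g^{(j)}\|\qquad\text{whenever }
\big||j|\omega-\tau_0\big|\ge\rho .
\end{equation}
Since $\omega\ge2\rho$, there is at most one $j_*\ge1$ with
$|j_*\omega-\tau_0|<\rho$. If there is none, \eqref{nonres} and \eqref{Lip}
give $\|Ju\|\le C\delta\|Ju\|$. Then $u=0$ and $U$ is steady.

Otherwise let $d(x,t)=u(x,t+2\pi/j_*)-u(x,t)$. This solves \eqref{per}, with
the corresponding difference of values of $Q_q$ as source, and its modes
$\pm j_*$ vanish. So \eqref{nonres} and \eqref{Lip} give
$\|Jd\|\le C\delta\|Jd\|$, and $d=0$. Thus the original solution has period
$T/j_*$. Replacing $T$ by $T/j_*$, we may assume $|\omega-\tau_0|<\rho$.

\emph{Step 3: identification.} Now \eqref{split} holds with $c=O(\delta)$. A
translation in $t$ makes $c=r\ge0$. Both $Ju$ and $rY(r,\omega,q)$ solve
$$
Z=r\zeta_q+\cR Q_q(Z),
$$
and both are $O(\delta)$ in $L^\infty$. They coincide, by \eqref{Lip} and the
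$L^2$ bound on $\cR$. If $r=0$, then $u=0$. If $r>0$, the second equation in
\eqref{split} is \eqref{bif} multiplied by $r$. Hence
$(\omega,\eps)=(\omega,\eps)(r,\alpha)$, and $U$ is the solution
${\bf U}^{r,\alpha}$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
The periodic function $U$ solves $U_t+(F-\sigma U-BU_x)_x=0$. So the time
average of $F-\sigma U-BU_x$ is constant in $x$. By \eqref{near} and
\eqref{ode}, this average differs from $F(\eps,U_-^\eps)-\sigma\bU^\eps(x)$ by
an $L^2$ function. The limits of the latter at $\pm\infty$ must therefore
agree, that is, $\sigma(U_+^\eps-U_-^\eps)=0$.
\end{proof}

\end{document}
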